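\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ext}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}

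\begin{document}

\title[The extremal set of a link]{The extremal set of a weighted homogeneous link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasaki-extremal, Sasaki cone, K-stability, hypersurface singularity}
\subjclass[2020]{53C25 primary, 32Q26, 14J45 secondary}

\begin{abstract}
We determine the Reeb vector fields that admit a Sasaki-extremal metric on the link of an isolated weighted homogeneous hypersurface singularity, whenever the link has dimension at least five and its Sasaki cone has dimension greater than one. The answer is one explicit inequality. It replaces the obstruction of Boyer and van Coevering by a necessary and sufficient condition, and it shows that such a Sasaki cone has no extremal metric exactly when it has no Sasaki-Einstein metric. It also shows that the extremal set of a Sasaki-Einstein link is in general a proper subcone, which answers their question in the negative. The main step is a lower bound for the relative K-energy in terms of the log K-energies of K\"ahler reductions.
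\end{abstract}

\maketitle

\section{Introduction}

The Reeb vector field of a compact Sasakian manifold can be moved in an open convex cone $\gt^+$, the Sasaki cone, and each element of this cone poses its own Calabi problem. The elements for which there is a Sasaki-extremal metric form an open subcone $\ext$, the \emph{extremal set}~\cite{BGS}. Boyer and van Coevering~\cite{BvC} proved that the elements of $\ext$ are relatively K-semistable. They deduced that the link of a weighted homogeneous polynomial has $\ext=\emptyset$ as soon as the Lichnerowicz obstruction of~\cite{GMSY} applies to its standard Reeb field. This test is the source of their main theorem, which gives infinitely many components of the Sasaki moduli space with $\dim\gt^+>1$ and $\ext=\emptyset$ on a list of manifolds. The test says nothing about $\ext$ when it does not apply, and they asked whether $\ext=\gt^+$ for the Sasaki-Einstein links of $uv=z_1^p+z_2^q$.

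General criteria have appeared since. Existence is equivalent to properness of the relative K-energy~\cite{HL} and, when $\gt^+$ contains a regular Reeb field, to uniform weighted K-stability~\cite{ACL,AJL,JP}. These conditions involve all potentials or all test configurations. They have been made explicit where the Calabi ansatz applies, and there $\ext$ can be disconnected, or nonempty without a ray of constant scalar curvature~\cite{ACL,BHLT}. On canonical circle bundles Nakamura~\cite{Nak} reduces the problem to a Monge-Amp\`ere equation, under a positivity condition which on our links holds only in part of the Sasaki cone (Remark~\ref{rem:mab}). For links, the Sasaki-Einstein ray has been settled for several families, notably in~\cite{CS19} and~\cite{LST}, and openness then gives an unspecified neighborhood of that ray.

We compute $\ext$ for every link of dimension at least five with $\dim\gt^+>1$. By a theorem of Saito~\cite{Sai}, an isolated weighted homogeneous hypersurface singularity $Y=\{f=0\}\subset\C^{n+1}$ can be written as
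\begin{equation}\label{eq:f}
f=u_1v_1+\cdots+u_rv_r-g(z_1,\ldots,z_k),\qquad n=k+2r-1.
\end{equation}
Here $g$ has an isolated singularity and has degree $1$ for rational weights $0<w_1\le\cdots\le w_k\le\frac12$, at most one of which equals $\frac12$. The Sasaki cone has dimension $r+1$, and \emph{we assume throughout that $r\ge1$ and $n\ge3$}. Each ray of $\gt^+$ contains exactly one $\xi$ that gives $z_i,u_j,v_j$ the weights $w_i,a_j,b_j$ with
\[
a_j,b_j>0,\qquad a_j+b_j=1,
\]
and we always normalize $\xi$ in this way. The standard Reeb field $\xi_\bfw$ has $a_j=b_j=\frac12$. Put
\[
\kappa=\sum_{i=1}^kw_i+r-1,\qquad \gamma_j=\frac{2a_jb_j}{a_j^2+b_j^2}\in(0,1],\qquad \nu(\xi)=n-\sum_{j=1}^r(1-\gamma_j).
\]
By \emph{graded coordinates} we mean generators $z_1,\ldots,z_k$ of $\C[z]$ that are homogeneous of degrees $w_1,\ldots,w_k$. Call $\mu\in\R^k\setminus\{0\}$ \emph{admissible} if, in some graded coordinates, every monomial of $g$ has nonnegative $\mu$-weight. For $k\ge1$ set
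\[
\Theta(g)=\max_{\mu\ \mathrm{admissible}}\ \frac{\sum_i\mu_i/w_i}{\sum_i\mu_i}.
\]
We will see that the denominator is positive and that $\Theta(g)$ is a rational number, at least $1/w_1$.

\begin{thm}\label{thm:main}
Let $\xi$ be a normalized element of the Sasaki cone of the link of \eqref{eq:f}. If $k\ge1$, then
\[
\xi\in\ext\quad\Longleftrightarrow\quad \nu(\xi)>\kappa\,\Theta(g).
\]
If $k=0$, the same holds with $1+\max_j\gamma_j$ in place of $\Theta(g)$.
\end{thm}

In this notation the test of~\cite[\S5]{BvC} says that $\ext=\emptyset$ if $\kappa/w_1\ge n$. Its exact form is the first part of the next statement.

\begin{cor}\label{cor:main}
For the link of \eqref{eq:f} the following hold.
\begin{enumerate}
\item The Sasaki cone contains no extremal metric if and only if it contains no Sasaki-Einstein metric, and this happens if and only if $k\ge1$ and $\kappa\,\Theta(g)\ge n$. Otherwise $\ext$ is connected and contains $\xi_\bfw$.
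\item We have $\ext=\gt^+$ if and only if either $f=u_1v_1+u_2v_2$, or $r=1$ and $w_1=\cdots=w_k$.
\end{enumerate}
\end{cor}

The test of~\cite{BvC} turns out to be sharp for Brieskorn-Pham links (Corollary~\ref{cor:BP}), but it misses infinitely many Sasaki cones already on $S^2\times S^3$ (Section~\ref{sec:ex}). The question of~\cite[\S6]{BvC} has the following answer. As there, $\mathfrak M^c_{+,0}$ is the moduli space of positive Sasaki classes whose contact bundle has vanishing first Chern class.

\begin{thm}\label{thm:five}
Let $2\le p\le q$ and $q\ge3$. The extremal set of the link of $uv=z_1^p+z_2^q$ is given by
\[
(a-b)^2<\frac{2p}{q}-1 .
\]
It is therefore the whole Sasaki cone only for $p=q$. For every $l\ge0$, infinitely many components of $\mathfrak M^c_{+,0}(\#l(S^2\times S^3))$ contain a two-dimensional Sasaki cone with $\emptyset\ne\ext\ne\gt^+$.
\end{thm}

The necessity of the inequality in Theorem~\ref{thm:main} is proved in Section~\ref{sec:obs} with the invariant of~\cite{BvC}. The main work is existence. All K\"ahler reductions of $Y$ by its maximal torus are the same weighted projective space $B$. In Section~\ref{sec:red} we show that $\xi\in\ext$ if $B$ is K-stable with a boundary that depends explicitly on $\xi$. That stability is verified in Sections~\ref{sec:quot} and~\ref{sec:app}.

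\section{Background}\label{sec:back}

\subsection*{The torus}
We begin with a weighted form of the classical fact that smooth hypersurfaces are GIT stable.

\begin{lem}\label{lem:pos}
If $\mu$ is admissible, then $\sum_i\mu_i>0$.
\end{lem}

\begin{proof}
Put $\rho_i=\mu_i/w_i$, and renumber for this proof so that the negative ratios are $\rho_1\le\cdots\le\rho_l$. We may assume $l\ge1$. For $i\le l$ let $V_i$ be the coordinate subspace of the first $i$ variables. The partial derivatives of $g$ cut out the origin in $V_i$, so at least $i$ of them are not identically zero on $V_i$. If $\partial_jg$ is one of these, then $g$ contains $z_j$ times a monomial of degree $1-w_j$ in $z_1,\ldots,z_i$. Hence $\mu_j\ge|\rho_i|(1-w_j)>0$. We can thus choose, one after another, distinct indices $j(1),\ldots,j(l)>l$ with
\[
\mu_i+\mu_{j(i)}\ge|\rho_i|(1-w_i-w_{j(i)})>0.
\]
The remaining entries of $\mu$ are nonnegative.
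\end{proof}

There are finitely many monomials of degree $1$, so the admissible vectors and $0$ form a finite union of rational polyhedral cones. By the lemma, the maximum defining $\Theta(g)$ is attained at an integral vector. The choice $\mu=(1,0,\ldots,0)$ gives $\Theta(g)\ge1/w_1$.

Let $\zeta_j$ have weights $(1,-1)$ on $(u_j,v_j)$ and weight $0$ on the other variables. Let $T$ be the compact torus whose Lie algebra $\gt$ is spanned by $\xi_\bfw,\zeta_1,\ldots,\zeta_r$. This torus is maximal. Indeed, a $\C^*$-action commuting with $T$ preserves its weight spaces, so it rescales each $u_j$ and $v_j$ and is diagonal in some graded coordinates. After subtracting a multiple of $\xi_\bfw$, all monomials of $f$ have weight $0$. Lemma~\ref{lem:pos}, applied with both signs, then shows that the $z_i$ have weight $0$. The Sasaki cone consists of the elements of $\gt$ that give all variables positive weight~\cite[\S2]{BvC}.

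For a normalized $\xi$ we write $\nu=\nu(\xi)$ and
\[
\bar x_j=\frac1{a_j}-\frac1{b_j},\qquad \eta_j=\frac{\bar x_j}{a_j^{-2}+b_j^{-2}}.
\]
From $a_j+b_j=1$ one gets
\begin{equation}\label{eq:id}
\eta_j\bar x_j=1-\gamma_j,\qquad \frac1{a_j}-\frac{\eta_j}{a_j^2}=\frac1{b_j}+\frac{\eta_j}{b_j^2}=1+\gamma_j .
\end{equation}

\subsection*{The relative K-energy}
For $\zeta\in\gt$, let $e^\zeta$ be the automorphism of $Y$ that multiplies a variable of $\zeta$-weight $\lambda$ by $e^{\lambda/2}$. The $T$-invariant K\"ahler cone metrics with Reeb field $\xi$ are given by their squared radius functions. These are the positive, smooth, $T$-invariant, strictly plurisubharmonic functions $\Psi$ on $Y\setminus\{0\}$ with $\Psi\circ e^{t\xi}=e^t\Psi$. We call them \emph{potentials} and fix one, $\Psi_0$.

Let $\sP_\Psi$ be the probability measure proportional to $e^{-\Psi}(dd^c\Psi)^n$. It is the product of the normalized Sasakian volume form and the Gamma distribution of shape $n$ for $\Psi$. The Monge-Amp\`ere energy is defined by $\delta\cE=\int\delta\log\Psi\,d\sP_\Psi$ and $\cE(\Psi_0)=0$, and Aubin's functional is $J(\Psi)=\int\log(\Psi/\Psi_0)\,d\sP_{\Psi_0}-\cE(\Psi)$.

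The residue $n$-form $\Omega$ of $Y$ has weight $\kappa$ for $\xi$ and weight $0$ for the $\zeta_j$. The function $F=\log\bigl((dd^c\Psi)^n/|\Omega|^2\bigr)-(n-\kappa)\log\Psi$ is basic, and the transverse Ricci form is $\kappa\,dd^c\log\Psi-dd^cF$. So, up to a constant, the K-energy is
\[
\cK(\Psi)=\int\log\frac{(dd^c\Psi)^n}{|\Omega|^2}\,d\sP_\Psi-\kappa\,\cE(\Psi).
\]
The Killing potential of $\zeta\in\gt$ is $\frac{d}{dt}\big|_{t=0}\log\Psi\circ e^{t\zeta}$. The relative K-energy $\cK_\rel$ is obtained by adding to $\cK$ a functional whose gradient is the Killing potential of a fixed element of $\gt$. This element is the only one for which the sum is invariant under all the maps $\Psi\mapsto\Psi\circ e^\zeta$. He and Li, adapting the work of Chen and Cheng~\cite{CC}, proved that properness of $\cK_\rel$ modulo automorphisms is equivalent to existence. We use this in the following form.

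\begin{thm}[{\cite[Theorem 5.1]{HL}}]\label{thm:HL}
If there are $\epsilon,C>0$ such that $\cK_\rel(\Psi)\ge\epsilon\inf_{\zeta\in\gt}J(\Psi\circ e^\zeta)-C$ for all potentials $\Psi$, then $\xi\in\ext$.
\end{thm}

\subsection*{Graded pairs}
A \emph{graded pair} is a klt pair $(Z,\Delta)$ of dimension $N\ge2$, where $Z=\Spec R$ is graded by nonnegative rational numbers, $R_0=\C$, and $\Delta$ is effective and invariant. Its quotient is a log Fano pair $(B,\Delta_B)$, in which $B=\operatorname{Proj}R$ and $\Delta_B$ includes the branch divisor~\cite{Kol}. We have $-K_B-\Delta_B\equiv\kappa_\Delta L$, where $L=\mathcal O(1)$ and $\kappa_\Delta>0$ is the log discrepancy of the degree valuation. Conversely, an invariant pair which is klt off the vertex and has $\kappa_\Delta>0$ is klt.

For a prime divisor $E$ over $B$ let $A_\Delta(E)$ be its log discrepancy, and let $S_L(E)=\vol(L)^{-1}\int_0^\infty\vol(L-tE)\,dt$. Put
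\[
\theta(Z,\Delta)=\inf_E\frac{A_\Delta(E)}{N\,S_L(E)},\qquad \delta(Z,\Delta)=\frac{N\theta(Z,\Delta)}{\kappa_\Delta}.
\]
Thus $\delta$ is the stability threshold of $(B,\Delta_B)$. We call the pair \emph{K-stable} if $\delta>1$; for rational $\Delta$ this is uniform K-stability of the quotient~\cite{BJ}. We allow real coefficients. Since $\theta$ is concave and $\kappa_\Delta$ is affine in $\Delta$, K-stability is a convex condition on the coefficients, and it is open where they are positive.

\begin{thm}\label{thm:known}
Let $(B,\Delta_B)$ be a log Fano pair with rational coefficients.
\begin{enumerate}
\item If $\delta>1$, its Mabuchi functional, as defined in~\cite{BBEGZ}, is bounded below by $\epsilon J-C$ for some $\epsilon,C>0$ \textup{(\cite[Theorem 1.1]{LTW}, see also \cite{Dar})}.
\item If $\delta\le1$, then $\delta$ is computed by a prime divisor over $B$~\cite{LXZ}. This divisor induces a special test configuration whose central fiber has the same $\delta$~\cite[Theorem 1.1]{BLZ}.
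\item If $B=\PP^{N-1}$ and $\Delta_B=\sum d_iH_i$ for hyperplanes in general position, then $\delta>1$ if and only if $Nd_j<\sum_id_i$ for every $j$~\cite{Fuj21}.
\end{enumerate}
\end{thm}

\section{Relative K-stability and the Obstruction}\label{sec:obs}

Consider a $T$-equivariant test configuration of $Y$ with central fiber $Y_0$ and generator $\zeta$. Write the index character~\cite{CS18} of $Y_0$ as $\mathsf v\,t^{-n}(1+\frac12\mathsf a\,t+O(t^2))$, where $\mathsf v$ and $\mathsf a$ are functions of the Reeb field. Up to positive factors, the Donaldson-Futaki invariant and the bilinear form of~\cite[\S3]{BvC} are
\begin{gather*}
\Fut(\zeta)=D_\zeta\mathsf a+\frac{\mathsf a}{n}D_\zeta\log\mathsf v,\\
\langle\zeta,\zeta'\rangle=D_\zeta D_{\zeta'}\log\mathsf v-\frac1n(D_\zeta\log\mathsf v)(D_{\zeta'}\log\mathsf v),
\end{gather*}
evaluated at $\xi$. Let $\chi\in\gt/\R\xi$ be dual to $\Fut|_\gt$. It is proved in~\cite[\S3]{BvC} that $\xi\in\ext$ implies
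\[
\Fut_\chi(\zeta):=\Fut(\zeta)-\langle\zeta,\chi\rangle\ge0 .
\]

\begin{prop}\label{prop:nec}
Every normalized $\xi\in\ext$ satisfies the inequality of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Let $\zeta$ give $z_i,u_j,v_j$ integral weights $\mu_i,p_j,q_j$ such that the least weight of a monomial of $f$ is $0$. Then $\{f(s^{\zeta}\,\cdot)=0\}_{s\in\C}$ is a $T$-equivariant test configuration, and $Y_0$ is cut out by the part of $f$ of weight $0$. The sign agrees with that of~\cite[\S4]{BvC}, since weight $1$ on a single $z_i$ gives the deformation to the normal cone of $\{z_i=0\}$.

On the affine space through $\xi$ spanned by $\zeta$ and the $\zeta_j$, the equation of $Y_0$ has weight $1$. There $1/\mathsf v$ is the product of the weights of the variables, and $\mathsf a+1$ is their sum. With $\sigma=\sum\mu_i/w_i+\sum(p_j/a_j+q_j/b_j)$ we find
\[
\Fut(\zeta)=\sum\mu_i+\sum(p_j+q_j)-\frac{\kappa\sigma}{n},\qquad
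\langle\zeta,\zeta_j\rangle=\frac{p_j}{a_j^2}-\frac{q_j}{b_j^2}-\frac{\sigma\bar x_j}{n}.
\]
For $\chi=-\frac\kappa\nu\sum\eta_j\zeta_j$, the identities \eqref{eq:id} give
\begin{equation}\label{eq:fut}
\Fut(\zeta)-\langle\zeta,\chi\rangle=\sum_i\mu_i\Bigl(1-\frac{\kappa}{\nu w_i}\Bigr)+\sum_j(p_j+q_j)\Bigl(1-\frac{\kappa(1+\gamma_j)}{\nu}\Bigr).
\end{equation}
This vanishes for $\zeta=\zeta_j$, so $\chi$ is indeed dual to $\Fut|_\gt$.

If $k\ge1$, take $p_j=q_j=0$ and an integral $\mu$ computing $\Theta(g)$, in the corresponding graded coordinates. We get $\nu\ge\kappa\Theta(g)$ on $\ext$. The set $\ext$ is open, and a small change of $\xi$ decreases $\gamma_1$, so the inequality is strict.

If $k=0$, give $u_j$ weight $1$ and the other variables weight $0$. We get $\nu\ge\kappa(1+\gamma_j)$ on $\ext$. Decreasing some $\gamma_i$ with $i\ne j$ shows that this is strict too.
\end{proof}

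\section{Reduction of the Relative K-energy}\label{sec:red}

The functions $z_i$ and $s_j=u_jv_j$ define a map
\[
\pi:Y\to Z=\{s_1+\cdots+s_r=g(z)\}\cong\C^N,\qquad N=n-r.
\]
We grade $Z$ by $\deg z_i=w_i$ and $\deg s_j=1$, and write $e^t\cdot p$ for the action induced by $e^{t\xi}$. The weights of $N$ coordinates on $Z$ add up to $\kappa$. Let $B=(Z\setminus\{0\})/\C^*$ and $D_j=\{s_j=0\}$. The aim of this section is the following.

\begin{thm}\label{thm:red}
Put $c_j=\kappa\gamma_j/\nu$. If $N=1$, or if $(Z,\sum c_jD_j)$ is a K-stable graded pair, then $\xi\in\ext$.
\end{thm}

Since $\nu=N+\sum\gamma_j$, we have $\kappa-\sum c_j=\kappa N/\nu$.

Let $\mathcal H$ be the set of smooth, circle-invariant functions $\psi$ on $Z\setminus\{0\}$ such that $\psi(e^t\cdot p)=\psi(p)+t$ and $dd^c\psi$ is an orbifold K\"ahler form on $B$. Let $\MA(\psi)$ be its volume form, normalized to mass $1$. Define $\cE(\psi)$ and $J(\psi)$ as usual, relative to a fixed $\psi_0\in\mathcal H$. Let $\Omega_B$ be the contraction of the standard volume form $\Omega_Z$ with the Euler field. Up to a constant, the Mabuchi functional of the quotient of $(Z,\sum c_jD_j)$ is $\cM_c=\cM_0+\sum c_jJ_j$, where
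\begin{align*}
\cM_0(\psi)&=\int_B\log\frac{\MA(\psi)}{e^{-\kappa\psi}|\Omega_B|^2}\MA(\psi)-\kappa\,\cE(\psi),\\
J_j(\psi)&=\int_B\bigl(\log|s_j|^2-\psi\bigr)\MA(\psi)+\cE(\psi).
\end{align*}
For $N=1$ the space $B$ is a point and these functionals are constant. Below, $C$ denotes constants independent of the potential $\Psi$, while $C_\Psi$ may depend on it.

\subsection*{The partial Legendre transform}
Let $\mathcal A$ be the set of $\alpha=(m,x)\in\R\times\R^r$ with $m>0$ and all $x_j\ne0$. It is a union of $2^r$ open orthants. With $x^\pm=\max(\pm x,0)$, put
\[
\tau(\alpha)=m+\sum_j(a_jx_j^++b_jx_j^-),\qquad \ell_x=\sum_j\bigl(x_j^+\log|u_j|^2+x_j^-\log|v_j|^2\bigr).
\]
Let $\sP$ be the probability measure on $\mathcal A$ proportional to $m^{N-1}e^{-\tau}\,dm\,dx$, and let $\E$ denote expectation. Under $\sP$ the coordinates are independent, $m$ is Gamma distributed of shape $N$, and $x_j$ has mean $\bar x_j$ and variance $a_j^{-2}+b_j^{-2}$. Also $\tau$ is Gamma distributed of shape $n$ and is independent of $\alpha/\tau$.

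For a potential $\Psi$ and $p\in Z\setminus\{0\}$ define
\begin{equation}\label{eq:leg}
\phi_\alpha(p)=\inf\bigl\{\Psi(y)-\ell_x(y)-mt\ :\ \pi(y)=e^t\cdot p\bigr\},\qquad \psi_\alpha=\phi_\alpha/m .
\end{equation}
Minimizing first along the flow $e^{s\xi}$ gives
\begin{equation}\label{eq:hom}
\phi_\alpha(p)+\tau\log\tau-\tau=\inf\bigl\{\tau\log\Psi(y)-\ell_x(y)-mt\ :\ \pi(y)=e^t\cdot p\bigr\}.
\end{equation}
The right side is concave and homogeneous of degree one in $\alpha$ on each orthant. Each of $|u_j|^{2/a_j}$, $|v_j|^{2/b_j}$ and $e^{\psi_0\circ\pi}$ is at most $C\Psi_0$, so
\begin{equation}\label{eq:ref}
\ell_x(y)+m\,\psi_0(\pi(y))\le\tau\,(\log\Psi_0(y)+C).
\end{equation}
The reverse inequality, with $-C$, holds at some point of each fiber of $\pi$ over $Z\setminus\{0\}$: take $|u_j|^2=e^{a_j\psi_0}$ if $x_j>0$, and $|v_j|^2=e^{b_j\psi_0}$ if $x_j<0$. Therefore
\begin{equation}\label{eq:growth}
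|\phi_\alpha-m\psi_0+\tau\log\tau|\le C_\Psi\,\tau .
\end{equation}

\begin{lem}\label{lem:dis}
The function $\psi_\alpha$ lies in $\mathcal H$ and depends smoothly on $\alpha$. The minimizers in \eqref{eq:leg} identify $\mathcal A\times B$ with $Y/T$ up to null sets, and $\sP_\Psi$ corresponds to $\sP(d\alpha)\otimes\MA(\psi_\alpha)$. At a minimizer, $\Psi=\tau$, $t=-\partial_m\phi_\alpha$, the Killing potential of $\zeta_j$ is $x_j/\tau$, and
\begin{multline}\label{eq:ent}
\log\frac{(dd^c\Psi)^n}{|\Omega|^2}=\log\frac{\MA(\psi_\alpha)}{e^{-\kappa\psi_\alpha}|\Omega_B|^2}+\kappa(\partial_m\phi_\alpha-\psi_\alpha)\\
-\log\det(-D^2_\alpha\phi_\alpha)+(N-1)\log m+C .
\end{multline}
\end{lem}

\begin{proof}
Exchanging some $u_j$ with $v_j$, we may assume that all $x_j>0$. Only points with $u_1\cdots u_r\ne0$ matter in \eqref{eq:leg}, and they are parametrized by $\pi(y)$ and the $u_j$. Write $\Psi=G(p,t,\sigma)$, where $\pi(y)=e^t\cdot p$ and $\sigma_j=\log|u_j|^2$. The Hessian $D^2G$ in $(t,\sigma)$ is positive definite, and $CG\ge e^{t+\psi_0(p)}+\sum e^{\sigma_j/a_j}$. So $G-mt-x\cdot\sigma$ is proper and has a unique critical point, which depends smoothly on $(\alpha,p)$. At that point
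\[
DG=\alpha,\qquad D_\alpha\phi_\alpha=-(t,\sigma),\qquad -D_\alpha^2\phi_\alpha=(D^2G)^{-1}.
\]
The derivative of $\Psi$ along $e^{s\zeta_j}$ is $x_j$, and differentiating along $e^{s\xi}$ gives $\Psi=\tau$.

Conversely, at almost every $y$ all $u_jv_j$ and all the derivatives of $\Psi$ along the $e^{s\zeta_j}$ are nonzero. The signs of the latter select an orthant. In the corresponding chart $\partial_tG>0$, because $G$ is strictly convex in $t$ and bounded as $t\to-\infty$. Hence $y$ is a minimizer for exactly one $\alpha$.

Now let $p$ vary in a local slice for the $\C^*$-action, and complexify $t$ and $\sigma$ to holomorphic coordinates. In the complex Hessian of $\Psi$, the Schur complement of the block $D^2G$ is the complex Hessian of $\phi_\alpha$ on the slice. Thus $\psi_\alpha\in\mathcal H$. Up to a constant and the angular variables,
\[
(dd^c\Psi)^n=\det(D^2G)\,(dd^c\phi_\alpha)^{N-1}\,dt\,d\sigma=m^{N-1}(dd^c\psi_\alpha)^{N-1}\,dm\,dx .
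\]
This identifies $\sP_\Psi$. Finally $\Omega=\pm\pi^*\Omega_Z\wedge\bigwedge_jd\log u_j$, so in the same sense $|\Omega|^2=e^{\kappa t}|\Omega_B|^2\,dt\,d\sigma$. This gives \eqref{eq:ent}.
\end{proof}

Define functions on $\mathcal A$ by
\[
S(\alpha)=m\,\cE(\psi_\alpha),\qquad U_j=-\E\bigl[\log|u_j|^2\,\big|\,\alpha\bigr],\qquad V_j=-\E\bigl[\log|v_j|^2\,\big|\,\alpha\bigr],
\]
where conditioning on $\alpha$ means integrating against $\MA(\psi_\alpha)$. As $\cE$ is concave along affine lines, for $\alpha'=(m',x')\in\mathcal A$ we have
\begin{equation}\label{eq:conc}
S(\alpha')\le m'\cE(\psi_\alpha)+\int_B(\phi_{\alpha'}-m'\psi_\alpha)\MA(\psi_\alpha),
\end{equation}
with equality at $\alpha'=\alpha$. Write $\partial_j=\partial/\partial x_j$. Differentiating at $\alpha'=\alpha$ gives $\partial_jS=U_j$ for $x_j>0$ and $\partial_jS=-V_j$ for $x_j<0$, as well as
\begin{equation}\label{eq:der}
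\partial_mS=\cE(\psi_\alpha)+\int_B(\partial_m\phi_\alpha-\psi_\alpha)\MA(\psi_\alpha),\qquad D^2S\le\int_BD_\alpha^2\phi_\alpha\MA(\psi_\alpha).
\end{equation}
Next, use the minimizer for $\alpha$ as a competitor in the definition of $\phi_{\alpha'}$. Then \eqref{eq:conc} yields
\begin{equation}\label{eq:star}
S(\alpha')\le\tau(\alpha)+m'\partial_mS(\alpha)+\sum_j\bigl(x_j'^+\,U_j(\alpha)+x_j'^-\,V_j(\alpha)\bigr),
\end{equation}
again with equality at $\alpha'=\alpha$. It is essential that this holds even when $\alpha$ and $\alpha'$ lie in different orthants. Finally, $\log|u_j|^2+\log|v_j|^2=t+\log|s_j(p)|^2$ and \eqref{eq:der} give
\begin{equation}\label{eq:Jj}
J_j(\psi_\alpha)=\partial_mS-U_j-V_j .
\end{equation}

We record the integrability needed below. By \eqref{eq:growth}, $S$ has moments of all orders. The functions $\log|u_j|^2$, $\log|v_j|^2$ and $\psi_0\circ\pi$ have logarithmic singularities along analytic sets, so they lie in $L^2(\sP_\Psi)$. Hence $U_j,V_j\in L^2(\sP)$. By \eqref{eq:der},
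\[
\partial_mS=\Bigl(\cE(\psi_\alpha)-\int_B(\psi_\alpha-\psi_0)\MA(\psi_\alpha)\Bigr)-\E[\psi_0\circ\pi\,|\,\alpha].
\]
The first term vanishes if $N=1$. In general it is bounded by the oscillation of $\psi_\alpha-\psi_0$, which is at most $C_\Psi\tau/m$. So $(1+m)\partial_mS$ is integrable.

\begin{lem}\label{lem:formula}
Up to additive constants, $\cE(\Psi)=\frac1n\E[S]$ and
\begin{equation}\label{eq:Krel}
\cK_\rel(\Psi)=\E\Bigl[\cM_c(\psi_\alpha)-\int_B\log\det(-D_\alpha^2\phi_\alpha)\MA(\psi_\alpha)\Bigr]+\frac\kappa\nu\,\cR .
\end{equation}
Here $\cR=\E[-m\,\partial_m^2S]+\sum_j\Lambda_j$ and
\[
\Lambda_j=\gamma_j\E[U_j+V_j]-\E[x_j\partial_jS]+\eta_j\E[(x_j-\bar x_j)S].
\]
\end{lem}

\begin{proof}
Let $\dot\varphi=\delta\log\Psi$ be a variation of $\Psi$. Then $\delta\phi_\alpha$ is the value of $\Psi\dot\varphi$ at the minimizer, so $\delta S=\E[\Psi\dot\varphi\,|\,\alpha]$. Integrating out the radial variable,
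\[
\delta\E[S]=n\int\dot\varphi\,d\sP_\Psi,\qquad \delta\E[x_jS]=n(n+1)\int\frac{x_j}{\tau}\,\dot\varphi\,d\sP_\Psi .
\]
The first identity proves the claim about $\cE$. Put $H=\frac\kappa\nu\bigl(1-\sum\eta_j(x_j-\bar x_j)\bigr)$. The two identities show that
\begin{equation}\label{eq:KH}
\int\log\frac{(dd^c\Psi)^n}{|\Omega|^2}\,d\sP_\Psi-\E[HS]
\end{equation}
differs from $\cK$ by a functional whose gradient is the Killing potential of a fixed element of $\gt$. Composing $\Psi$ with $e^{t\zeta_j}$ leaves the integral unchanged and adds $tx_j$ to $S$. Composing it with $e^{t\xi}$ adds $t\kappa$ to the integral and $t\tau$ to $S$. Now $\E[Hx_j]=0$ by the definition of $\eta_j$. Since $\E[\tau x_j]=(n+1)\bar x_j$, we also have $\E[H\tau]=\frac\kappa\nu(n-\sum\eta_j\bar x_j)=\kappa$. So \eqref{eq:KH} is invariant, and it equals $\cK_\rel$ up to a constant.

By \eqref{eq:der} and \eqref{eq:Jj}, the first two terms on the right of \eqref{eq:ent} have conditional expectation
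\[
\cM_0(\psi_\alpha)+\kappa\,\partial_mS=\cM_c(\psi_\alpha)+\frac\kappa\nu\Bigl(N\partial_mS+\sum_j\gamma_j(U_j+V_j)\Bigr).
\]
The equality case of \eqref{eq:star} reads
\begin{equation}\label{eq:euler}
S=\tau+m\,\partial_mS+\sum_jx_j\partial_jS .
\end{equation}
As $\partial_mS$ is monotone in $m$, integration by parts gives
\begin{equation}\label{eq:gamma}
\E[(N-m)\partial_mS]=\E[-m\,\partial_m^2S]\ge0 .
\end{equation}
Substituting these three formulas in \eqref{eq:KH}, with \eqref{eq:euler} used for the term $\E[S]$, proves \eqref{eq:Krel}.
\end{proof}

\subsection*{An inequality in one variable}
The function $S$ need not be concave across $x_j=0$, and $H$ need not be positive. Nevertheless each $\Lambda_j$ is nonnegative, for every $\xi$ in the Sasaki cone.

\begin{lem}\label{lem:1d}
Let $a,b>0$ with $a+b=1$, define $\gamma,\bar x,\eta$ as before, and let $x$ have density $ab\,e^{-ax^+-bx^-}$. Let $S,U,V$ be functions on $\R\setminus\{0\}$, with $S$ smooth and bounded near $0$ and with $(1+|x|)(|U|+|V|)$ integrable. Suppose that $S'=U$ for $x>0$, that $S'=-V$ for $x<0$, and that
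\begin{equation}\label{eq:1d}
S(x')\le S(x)+(x'^+-x^+)U(x)+(x'^--x^-)V(x)\qquad(x,x'\ne0).
\end{equation}
Then $\Lambda=\gamma\E[U+V]-\E[xS']+\eta\E[(x-\bar x)S]$ satisfies
\[
\Lambda\ge\gamma\,\E\bigl[-|x|S''\bigr]\ge0,\qquad \E[xS']\ge\frac ba\E[U]+\frac ab\E[V]-C\Lambda,
\]
where $C$ depends only on $a$.
\end{lem}

\begin{proof}
By \eqref{eq:1d}, $S$ is concave on each half-line. Being bounded near $0$, it has one-sided limits there, and $xS'(x)\to0$ as $x\to0$. In \eqref{eq:1d}, let $x'$ and then $x$ tend to $0$ from opposite sides. This shows that the two limits agree, and we may assume that they are $0$.

Let $\E_+$ and $\E_-$ denote expectation conditional on $x>0$ and on $x<0$. These events have probabilities $b$ and $a$. Put
\[
p_+=\E_+[U],\qquad p_-=\E_-[V],\qquad q_\pm=\E_\pm\bigl[-|x|S''\bigr]\ge0 .
\]
Integration by parts gives
\[
\E_+[S]=\frac{p_+}{a},\qquad \E_+[xS']=\frac{p_+-q_+}{a},\qquad \E_+\bigl[|x|S\bigr]=\frac{2p_+-q_+}{a^2},
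\]
and the same formulas hold for $\E_-$ with $p_-,q_-,b$. Hence
\begin{gather}
\E[xS']=\frac ba(p_+-q_+)+\frac ab(p_--q_-),\label{eq:xS}\\
\E[(x-\bar x)S]=\frac{p_+-bq_+}{a^2}-\frac{p_--aq_-}{b^2}.\notag
\end{gather}
By \eqref{eq:id} it follows that
\begin{equation}\label{eq:half}
\E[xS']-\eta\E[(x-\bar x)S]=\gamma(p_++p_-)-(1+\gamma)(bq_++aq_-).
\end{equation}

For $x>0>x'$, inequality \eqref{eq:1d} says that $S(x')\le S(x)-xS'(x)+|x'|V(x)$. Multiply by $|x'|$, and average over $x$ with $\E_+$ and over $x'$ with $\E_-$. The result is
\[
\frac{2p_--q_-}{b^2}\le\frac{q_+}{ab}+\frac{2}{b^2}\E_+[V].
\]
This and the symmetric inequality say that
\[
e_+=\E_+[V]-p_-+\frac{q_-}2+\frac{b\,q_+}{2a},\qquad e_-=\E_-[U]-p_++\frac{q_+}2+\frac{a\,q_-}{2b}
\]
are nonnegative. Since $\gamma(a^2+b^2)=2ab$, we have
\[
\gamma\E[U+V]=\gamma(p_++p_-+be_++ae_-)-(bq_++aq_-).
\]
Subtracting \eqref{eq:half} leaves
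\[
\Lambda=\gamma\,(be_++ae_-+bq_++aq_-).
\]
This proves the first claim. The second follows from \eqref{eq:xS}, because $\E[U]\le p_++ae_-$ and $\E[V]\le p_-+be_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If $N\ge2$, then $c$ lies in the interior of a box whose vertices are rational and give K-stable pairs. The functional $\cM_c$ is affine in $c$, so Theorem~\ref{thm:known}(1) gives $\cM_{c'}\ge\epsilon J-C$ for all $c'$ in the box. After adding a constant to $\cM_c$, we thus have
\begin{equation}\label{eq:coer}
1+J(\psi)+\sum_j|J_j(\psi)|\le C\cM_c(\psi)\qquad(\psi\in\mathcal H).
\end{equation}
For $N=1$ this is trivial.

By \eqref{eq:star}, Lemma~\ref{lem:1d} applies in the variable $x_j$ for almost all values of the other variables. Averaging over those, we obtain
\begin{equation}\label{eq:Lj}
\Lambda_j\ge\gamma_j\E\bigl[-|x_j|\partial_j^2S\bigr]\ge0,\qquad
\E[x_j\partial_jS]\ge\frac{b_j}{a_j}\E[U_j]+\frac{a_j}{b_j}\E[V_j]-C\Lambda_j .
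\end{equation}

We absorb the determinant in \eqref{eq:Krel} as in Donaldson's treatment of the toric case~\cite{Don}. Apply Hadamard's inequality, then $-\log s\ge\log\lambda-\lambda s$ with $\lambda=\epsilon m$ and $\lambda=\epsilon|x_j|$, and then \eqref{eq:der}. This gives
\begin{multline*}
-\int_B\log\det(-D^2_\alpha\phi_\alpha)\MA(\psi_\alpha)\\
\ge\epsilon\Bigl(m\,\partial_m^2S+\sum_j|x_j|\partial_j^2S\Bigr)+\log\bigl(\epsilon^{r+1}m|x_1\cdots x_r|\bigr).
\end{multline*}
The last term is $\sP$-integrable. For small $\epsilon$, \eqref{eq:Krel} and \eqref{eq:Lj} therefore give
\[
\cK_\rel(\Psi)\ge\cQ-C,\qquad\text{where}\quad \cQ=\E[\cM_c(\psi_\alpha)]+\frac{\kappa}{2\nu}\cR\ \ge\ C^{-1}.
\]

Composing $\Psi$ with $e^{t\xi}$ adds $t$ to $\partial_mS$. Composing it with $e^{t\zeta_j}$ adds $2t$ to $U_j-V_j$, and changes neither $\partial_mS$ nor the other $U_i,V_i$. As $\cK_\rel$ is invariant, we may assume that $\E[\partial_mS]=0$ and $\E[U_j]=\E[V_j]$ for all $j$. By Theorem~\ref{thm:HL} it is enough to prove that $J(\Psi)\le C\cQ$ under this normalization.

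By \eqref{eq:Jj} and \eqref{eq:coer}, $|\E[U_j]|=|\E[V_j]|\le C\cQ$. Averaging \eqref{eq:star} over $\alpha$ gives $S\le n+C\cQ\,\tau$. On the other hand, \eqref{eq:euler}, \eqref{eq:gamma} and \eqref{eq:Lj} give $\E[S]\ge-C\cQ$. Hence
\[
\E|S|\le C\cQ,\qquad \cE(\Psi)\ge-C\cQ .
\]
It remains to bound $\Psi/\Psi_0$ from above. By \eqref{eq:hom}, the function
\[
\Sigma(\alpha)=\int_B(\phi_\alpha-m\psi_0)\MA(\psi_0)+\tau\log\tau=S+mJ(\psi_\alpha)+\tau\log\tau
\]
is concave and homogeneous on each orthant, and $J(\psi_\alpha)$ depends only on $\alpha/\tau$. So $\E[mJ(\psi_\alpha)]\le n\E[J(\psi_\alpha)]$, and $\E|\Sigma|\le C\cQ$.

On the simplex $\{\tau=1\}$ of an orthant we have $\Sigma(\alpha)\le2\Sigma(\frac{\alpha+\alpha'}2)-\Sigma(\alpha')$. Average over $\alpha'$ in a fixed ball compactly contained in the simplex. Both arguments on the right stay in a fixed compact set, where the density of $\sP$ is bounded below. So $\Sigma\le C\cQ\,\tau$ on $\mathcal A$.

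The supremum of $\psi-\psi_0$ exceeds its $\MA(\psi_0)$-average by at most $C$ for all $\psi\in\mathcal H$. Therefore $\phi_\alpha-m\psi_0+\tau\log\tau\le C\cQ\,\tau$. At a minimizer $y$, where $\Psi(y)=\tau$, this and \eqref{eq:ref} give
\[
\tau\log\Psi(y)\le\ell_x(y)+m\psi_0(\pi(y))+C\cQ\,\tau\le\tau\bigl(\log\Psi_0(y)+C\cQ\bigr).
\]
Minimizers are dense in $Y$. Hence $J(\Psi)\le\sup\log(\Psi/\Psi_0)-\cE(\Psi)\le C\cQ$.
\end{proof}

\begin{rem}\label{rem:mab}
By the proof of Lemma~\ref{lem:formula}, the weight of a Mabuchi soliton with Reeb field $\xi$ would be a positive multiple of $1+\sum\eta_j\bar x_j-(n+1)\sum\eta_jx_j/\tau$. For $n=3$ and $r=1$ this is positive only when $|a-b|<\sqrt5-2$. Outside that range the metrics of Theorem~\ref{thm:five} cannot be obtained from Mabuchi solitons as in~\cite{Nak}.
\end{rem}

\section{K-stability of the Quotient}\label{sec:quot}

We now verify the hypothesis of Theorem~\ref{thm:red} for $r=1$. In that case $Z=\C^N$ with $N=k\ge2$, and the boundary is a multiple of $D=\{g=0\}$. For equal weights and a sufficiently small coefficient, K-stability is known to reduce to GIT stability~\cite{ADL}. We need general weights and a definite range of coefficients. The point will be that the coordinates stay algebraically independent in an optimal degeneration.

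Until Theorem~\ref{thm:stab}, let $(Z,\Delta)$ be any graded pair with rational coefficients and $\delta\le1$. The \emph{charge} of a homogeneous $h\in R$ is $\deg h/\theta(Z,\Delta)$. Let $R_{\le\lambda}$ be the span of the elements of charge at most $\lambda$.

Let $p$ be a smooth point of $Z$ outside $\Delta$, let $y_1,\ldots,y_N\in R$ be local coordinates centered at $p$, and give them weights $\mu_j\in\mathbb Z_{\ge0}$. Order the monomials by $\mu$-weight, then by total degree, and then lexicographically in some way. Let $\ini(h)\in\mathbb Z_{\ge0}^N$ be the exponent of the first monomial in the Taylor series of $h$. Let $\mathcal C\subset\R\times\R^N$ be the closed convex cone generated by the pairs $(\lambda,\ini(h))$ with $0\ne h\in R_{\le\lambda}$. Its slice at $\lambda=1$ is an Okounkov body, in which the sets $\ini(R_{\le\lambda})/\lambda$ equidistribute~\cite{KK}. Let $(\lambda,X)$ be distributed on $\mathcal C$ with density proportional to $e^{-\lambda}$. Then $\E[X]$ is $N+1$ times the barycenter of the slice.

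\begin{lem}\label{lem:ok}
We have $\sum_j\mu_j\E[X_j]\le\sum_j\mu_j$. If $0\ne h\in R_{\le\lambda}$, then $\E[X_j]\ge\ini(h)_j/\lambda$.
\end{lem}

\begin{proof}
The second claim holds because the mean of a nonnegative linear function on an $N$-dimensional convex body is at least $\frac1{N+1}$ times its maximum.

For the first, choose a basis $\{h_i\}$ of $R_{\le\lambda}$ adapted both to $\ini$ and to the filtration by degree. Let $h=\prod h_i$, and let $\bar h$ be its part of top degree. Then $\bar h$ is the product of bases of the graded pieces of $R_{\le\lambda}$, and its charge is
\[
d=\Bigl(\frac N{N+1}+o(1)\Bigr)\lambda\dim R_{\le\lambda}\qquad(\lambda\to\infty).
\]
The uniform estimate for basis type divisors in~\cite{BJ} gives
\[
\ord_E(\bar h)\le(1+o(1))\deg(\bar h)\,S_L(E)\le(1+o(1))\frac dN A_\Delta(E)
\]
uniformly in $E$. Here degrees in which $L$ is not Cartier are reduced to the others by multiplying with one of finitely many fixed elements. Bounded degrees are negligible, since $\ord_E(h')\le N\deg(h')S_L(E)$ for all homogeneous $h'$.

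Fix a rational $c\in(0,1)$. For large $\lambda$, the pair $(Z,\Delta+\frac{cN}{d}\operatorname{div}\bar h)$ is thus klt off the vertex. The added divisor has degree $cN\theta<\kappa_\Delta$, so the pair is klt at the vertex too. The $\C^*$-action degenerates $h$ to $\bar h$ while moving $p$ to the vertex. By openness of klt, $(Z,\Delta+\frac{cN}d\operatorname{div}h)$ is klt at $p$. Testing with the monomial valuation of weights $\mu$ gives
\[
\frac{cN}{d}\sum_i\mu\cdot\ini(h_i)\le\sum_j\mu_j .
\]
Now let $\lambda\to\infty$ and then $c\to1$.
\end{proof}

Take $p$ general, $y_1=h-h(p)$ and $\mu=(1,0,\ldots,0)$. The lemma then gives the Lichnerowicz bound: \emph{every nonconstant homogeneous $h$ has charge at least $1$}. The next lemma is a version for subalgebras of the volume bound of Bishop and Fujita~\cite{GMSY,Fuj18}.

\begin{lem}\label{lem:bishop}
Let $h_1,\ldots,h_l\in R$ be homogeneous with charges $\lambda_i>0$. If their ideal of relations is generated by one nonzero polynomial of charge $e$, then $e\le\lambda_1\cdots\lambda_l$.
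\end{lem}

\begin{proof}
Put $\rho=l-1$. We may assume that $h_1,\ldots,h_\rho$ are algebraically independent. Take $p$ general and $y_i=h_i-h_i(p)$ for $i\le\rho$. Give these coordinates weight $1$ and the others weight $0$. Near $p$, the elements of $\C[h_1,\ldots,h_l]$ are functions of $y_1,\ldots,y_\rho$ alone. By the Hilbert series of this algebra, its Okounkov body $\Pi\subset\R^\rho$ satisfies
\[
\rho!\vol\Pi=\frac{e}{\lambda_1\cdots\lambda_l}=:\omega^\rho .
\]
Let $F$ be the density of $(X_1,\ldots,X_\rho)$. Since $\mathcal C$ is closed under addition, $F(x+x')\ge e^{-\epsilon}F(x)$ for $x'\in\epsilon\Pi$. So the sets $G_s=\{F>e^{-s}\}$ satisfy $G_s+\epsilon\Pi\subset G_{s+\epsilon}$. Put $W(s)=(\rho!\vol G_s)^{1/\rho}$. The Brunn-Minkowski inequality gives $W(s+\epsilon)\ge W(s)+\epsilon\omega$ whenever $W(s)>0$. Hence $W(s)^{\rho+1}\ge(\rho+1)\,\omega\int_{-\infty}^sW^\rho$.

Among subsets of the positive orthant of given volume, the integral of $\sum x_j$ is least on the simplex $\{\sum x_j\le\text{const}\}$. As $F=\int_\R e^{-s}\mathbf 1_{G_s}\,ds$, we get
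\[
\sum_{j\le\rho}\E[X_j]\ge\frac{\rho}{(\rho+1)!}\int_\R e^{-s}W^{\rho+1}\,ds\ge\frac{\rho\,\omega}{\rho!}\int_\R e^{-s}W^\rho\,ds=\rho\,\omega .
\]
Lemma~\ref{lem:ok} now gives $\omega\le1$.
\end{proof}

\begin{prop}\label{prop:indep}
Let $h_1,\ldots,h_l\in R$ be linearly independent and homogeneous, with charges $\lambda_i>0$. If $\sum(\lambda_i-1)\le1$ and $\max\lambda_i<2\min\lambda_i$, then they are algebraically independent.
\end{prop}

\begin{proof}
Suppose not. Since all charges are at least $1$, the hypotheses pass to graded subspaces of the span of the $h_i$, so we may take $l$ minimal. The relations are then generated by one irreducible polynomial $Q$. By Lemma~\ref{lem:bishop} its charge satisfies $e\le(1+1/l)^l<3$, so $Q$ has only linear and quadratic terms. It cannot have both, because $\max\lambda_i<2\min\lambda_i$, and it is not linear. Thus $Q$ is a quadratic form, nondegenerate by minimality, and $l\ge3$.

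In a suitable homogeneous basis,
\[
Q=\sum_{j=1}^lh_jh_{l+1-j},\qquad \lambda_1\le\cdots\le\lambda_l,\qquad \lambda_j+\lambda_{l+1-j}=e=2(1+\epsilon).
\]
Here $0\le\epsilon\le1/l$ and $\lambda_l\le1+2\epsilon$. Lemma~\ref{lem:bishop} gives $2(1+\epsilon)\le(1+\epsilon)^l$. Hence $2\le(1+1/l)^{l-1}$, which forces $l\ge5$.

Let $p$ be general. The functions $y_j=h_j-\frac{h_j(p)}{h_1(p)}h_1\in R_{\le\lambda_j}$, $2\le j\le l-1$, are part of a coordinate system at $p$. The relation $Q=0$ gives
\[
\sum_{j=2}^{l-1}y_jy_{l+1-j}=h_1h,
\]
where $h$ is a linear combination of $h_1,\ldots,h_l$. In particular $h\in R_{\le1+2\epsilon}$.

Let $i=\lceil l/2\rceil$. If $l$ is even, replace the coordinate $y_{i+1}$ by $y_{i+1}-y_i$. In both cases $y_i^2$ now occurs in $h_1h$. Give weight $2$ to $y_2,\ldots,y_{i-1}$, and weight $1$ to $y_i$ and, for even $l$, to $y_{i+1}$. Give weight $0$ to all other coordinates. The weights add up to $l-2$. Every monomial of $h_1h$ has weight $2$ and degree $2$, and $h_1(p)\ne0$. So we can choose the lexicographic order in such a way that $y_i^2$ is the first monomial of $h$.

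By Lemma~\ref{lem:ok}, $\E[X_i]\ge2/(1+2\epsilon)$, and $\E[X_j]\ge1/\lambda_j$ for $2\le j\le l-1$. For $j<i$ we have $\lambda_j\le1+\epsilon$. For even $l$ we have $i\ge3$ and $1/\lambda_{i-1}+1/\lambda_{i+1}\ge2/(1+\epsilon)$. In both cases the first part of Lemma~\ref{lem:ok} gives
\[
l-2\ge\frac{l-3}{1+\epsilon}+\frac2{1+2\epsilon}\ge\frac{l(l-3)}{l+1}+\frac{2l}{l+2}=l-2+\frac4{l+1}-\frac4{l+2},
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:stab}
Let $r=1$, $0<\gamma\le1$ and $\nu=N+\gamma$. If $\nu>\kappa\,\Theta(g)$, then $(\C^N,cD)$ with $c=\kappa\gamma/\nu$ is a K-stable graded pair.
\end{thm}

\begin{proof}
By convexity we may assume that $\gamma$ is rational. We have $\nu>\kappa/w_1$, so the numbers $w_i\nu/\kappa-1$ are positive. Their sum is $\gamma\le1$. Hence
\begin{equation}\label{eq:pinch}
\frac\kappa\nu<w_1\le w_N<2w_1 .
\end{equation}
In particular $c<\frac12$. Also $D$ is smooth off the origin and $\kappa-c>0$, so $(\C^N,cD)$ is a graded pair. Consider the graded pairs with boundaries
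\[
\Delta_t=(1-t)\sum_i\Bigl(1-\frac{w_1}{w_i}\Bigr)\{z_i=0\}+t\,cD,\qquad 0\le t\le1,
\]
and denote their invariants by $\kappa_t,\theta_t,\delta_t$. Then
\begin{equation}\label{eq:kt}
\frac{\kappa_t}{N}=(1-t)w_1+t\,\frac\kappa\nu\ge\frac{\kappa}{N+1},
\end{equation}
with strict inequality for $t<1$. The quantity $\beta_t(E)=A_{\Delta_t}(E)-\kappa_tS_L(E)$ is affine in $t$.

Suppose that $\ord_E$ is monomial with weights $\mu$ in some graded coordinates. Then $S_L(E)=\frac1N\sum\mu_i/w_i$ and $A_{cD}(E)=\sum\mu_i-c\ord_E(g)$. The vector $\mu'=\mu-\ord_E(g)\,(w_1,\ldots,w_N)$ is admissible, and so
\[
\beta_1(E)=\sum_i\mu_i'-\frac\kappa\nu\sum_i\frac{\mu_i'}{w_i}>0
\]
by Lemma~\ref{lem:pos} and the hypothesis. Likewise $\beta_0$ vanishes on the divisors that are monomial in the original coordinates. The pair at $t=0$ is toric and these are its toric divisors, so it is K-semistable~\cite{Zhu}. That is, $\beta_0(E)\ge0$ for all $E$.

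We claim that \emph{no rational $t\in(0,1]$ has both $\delta_t\le1$ and $\theta_t\ge\kappa/(N+1)$.} Otherwise let $E$ compute $\delta_t$, as in Theorem~\ref{thm:known}(2). Rescale $\ord_E$ so that it is integral on $R=\C[z]$. The spectrum of its Rees algebra is the orbifold cone over the special test configuration, and its central fiber $Z_0=\Spec\operatorname{gr}_ER$ is reduced. So the cone is unbranched along the central fiber and is again plt. Thus $Z_0$, with the limiting boundary, is a graded pair with the same $\kappa_t$, $\delta_t$ and $\theta_t$.

After a linear change of graded coordinates, the initial forms of $z_1,\ldots,z_N$ in $\operatorname{gr}_ER$ are linearly independent. Their charges $\lambda_i=w_i/\theta_t$ satisfy $\sum(\lambda_i-1)=\kappa/\theta_t-N\le1$. By \eqref{eq:pinch} and Proposition~\ref{prop:indep} they are algebraically independent. This means that $\ord_E$ is monomial in the new coordinates. But then $\beta_t(E)=(1-t)\beta_0(E)+t\beta_1(E)>0$, although $E$ computes $\delta_t\le1$. This proves the claim.

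The set $\{t:\delta_t\ge1\}$ is a closed interval $[0,t^*]$. If $t^*<1$, then $\theta_{t^*}>\kappa/(N+1)$ by \eqref{eq:kt}, and concavity gives $\theta_t\ge\frac{1-t}{1-t^*}\theta_{t^*}$ for $t>t^*$. A rational $t$ slightly above $t^*$ would contradict the claim. So $\delta_1\ge1$. Now $\theta_1\ge\kappa/(N+1)$ by \eqref{eq:kt}, and the claim gives $\delta_1>1$.
\end{proof}

\section{Applications to Links}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. Suppose that $\xi$ satisfies the inequality. We check the hypothesis of Theorem~\ref{thm:red}. For $r=1$ this is Theorem~\ref{thm:stab}, so let $r\ge2$.

If $f$ is not quadratic, then $g$ has a monomial with at least three factors, so $w_1\le\frac13$. Then
\begin{equation}\label{eq:r2}
\kappa-nw_1\ge r-1-(2r-1)w_1\ge\frac{r-2}{3}\ge0 .
\end{equation}
So $\kappa\Theta(g)\ge n\ge\nu$, and this case does not occur.

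Let $k=0$, so that $\kappa=N=r-1$. We may assume $N\ge2$. The quotient pair is $\PP^{N-1}$ with $N+1$ hyperplanes in general position and coefficients $c_j$. The inequality $\nu>N(1+\gamma_j)$ gives $c_j<\frac12$, and it is equivalent to $Nc_j<\sum_ic_i$.

In the remaining case $g=z_1^2$, so $N=r$, $\kappa=r-\frac12$ and $\Theta(g)=2$. The quotient pair is $\PP^{N-1}$, with homogeneous coordinates $s_j$ and boundary $\frac12\{\sum s_j=0\}+\sum c_j\{s_j=0\}$. The inequality $\nu>2\kappa$ gives $c_j<\frac12$ and
\[
\frac12+\sum_jc_j=N-\frac{\kappa N}{\nu}>\frac N2 .
\]

In both quadratic cases the strict inequalities of Theorem~\ref{thm:known}(3) hold for all rational coefficients near $c$. By convexity the pair is K-stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) For $k\ge1$, the function $\nu$ increases with each $\gamma_j$ and takes its maximum $n$ at $\xi_\bfw$. So $\ext$ is empty if $\kappa\Theta(g)\ge n$, and is otherwise star-shaped about $\xi_\bfw$. For $k=0$ the condition is $\sum\gamma_j>(r-1)\max\gamma_j$. It holds at $\xi_\bfw$, and it persists if we raise all $\gamma_j$ to their maximum and then raise them together to $1$.

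At $\xi_\bfw$ we have $\chi=0$, so an extremal metric has constant scalar curvature. The basic first Chern class is a positive multiple of the transverse K\"ahler class, so such a metric is Sasaki-Einstein after a transverse homothety. Conversely, Sasaki-Einstein metrics are extremal.

(2) For $r=1$ the range of $\nu$ is $(N,N+1]$, so $\ext=\gt^+$ exactly when $\kappa\Theta(g)\le N$. Since $\kappa\Theta(g)\ge\sum w_i/w_1$, this forces the weights to be equal. For equal weights, $\kappa\Theta(g)=N$.

Let $r\ge2$. If $f$ is not quadratic, then $\ext=\emptyset$ by \eqref{eq:r2}. If $g=z_1^2$, the condition is $\sum\gamma_j>r-1$, which fails for small $\gamma_j$. If $k=0$, the condition always holds for $r=2$. For $r\ge3$ it fails when $\gamma_1=1$ and the other $\gamma_j$ are small.
\end{proof}

\begin{cor}\label{cor:BP}
Let $f=y_0^{d_0}+\cdots+y_n^{d_n}$ with $2=d_0=d_1\le d_2\le\cdots\le d_n$ and $d_n\ge3$. Then $\xi\in\ext$ if and only if
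\[
\nu(\xi)>d_n\Bigl(\sum_{i=0}^n\frac1{d_i}-1\Bigr).
\]
\end{cor}

\begin{proof}
The right side is $\kappa/w_1$, so the condition is necessary. If it holds, then $r=1$ by \eqref{eq:r2}, and \eqref{eq:pinch} follows as before. Every change of graded coordinates is then linear and preserves the blocks of variables of equal weight. So in all graded coordinates $g$ is a sum of polynomials with isolated singularities, one for each block. By Lemma~\ref{lem:pos}, an admissible $\mu$ has nonnegative sum over each block. Hence $\sum\mu_i/w_i\le\sum\mu_i/w_1$, and $\Theta(g)=1/w_1$.
\end{proof}

At $\xi=\xi_\bfw$ this agrees with the Sasaki-Einstein criterion of Liu, Sano and Tasin~\cite{LST}.

\section{Explicit Examples}\label{sec:ex}

For $r=1$ we have $1+\gamma=2/(1+(a-b)^2)$. Theorem~\ref{thm:main} then says that $\ext$ is given by
\[
(a-b)^2<\frac{n-\kappa\Theta(g)}{\kappa\Theta(g)-n+2}.
\]

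\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Corollary~\ref{cor:BP}, $\xi\in\ext$ if and only if $2+\gamma>1+q/p$, which is the stated inequality. The link is $\#l(S^2\times S^3)$ with $l=\gcd(p,q)-1$, where $l=0$ means $S^5$. Take $p=(l+1)j$ and $q=(l+1)(j+1)$ with $j\ge2$. Then $2p/q-1=(j-1)/(j+1)$ lies strictly between $0$ and $1$.

The mean Euler characteristic of the contact structure, which distinguishes components of the moduli space, is $(pq+\gcd(p,q)^2)/(2(p+q))$; see~\cite{BMvK}. It tends to infinity with $j$.
\end{proof}

Next consider $g=z_1^{2q}+z_1z_2^q$ with $q\ge2$ and $r=1$. These links are diffeomorphic to $S^2\times S^3$ and belong to a family whose Sasaki-Einstein problem was solved in~\cite{CS19}. The weights are $w_1=\frac1{2q}$ and $w_2=\frac{2q-1}{2q^2}$. Thus $\kappa/w_1=3-\frac1q<3$, and the test of~\cite{BvC} does not apply. However, $\mu=(q,-1)$ is admissible and gives
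\[
\kappa\,\Theta(g)\ge3+\frac1{2q-1}.
\]
So none of these Sasaki cones contains an extremal metric.

Table~\ref{tab} collects these and some further cases. We write $V_2(\R^d)$ for the Stiefel manifold of orthonormal $2$-frames. The last two rows show that $\ext\ne\gt^+$ can occur even for a homogeneous Sasaki-Einstein manifold.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|c|c|c|}
\hline
\text{Link} & f & \dim\gt^+ & \ext\\ \hline
S^5 & uv-z_1^p-z_2^{p+1},\ p\ge2 & 2 & (a-b)^2<\frac{p-1}{p+1}\\
\#(p-1)(S^2\times S^3) & uv-z_1^p-z_2^p,\ p\ge3 & 2 & \gt^+\\
S^2\times S^3 & uv-z_1^{2q}-z_1z_2^q,\ q\ge2 & 2 & \emptyset\\
\text{dimension }2n-1 & uv-z_1^3-\cdots-z_{n-2}^3-z_{n-1}^2 & 2 & (a-b)^2<\frac13\\
V_2(\R^{2r+1}),\ r\ge2 & \sum u_jv_j-z_1^2 & r+1 & \sum\gamma_j>r-1\\
V_2(\R^{2r}),\ r\ge2 & \sum u_jv_j & r+1 & \sum\gamma_j>(r-1)\max\gamma_j\\
\hline
\end{array}$
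\vspace{.1in}
\caption{Extremal sets of some links}\label{tab}
\end{table}

\end{document}
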